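\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\En}{\mathcal{E}}
\newcommand{\vp}{\varphi}

\begin{document}

\title{Radial stability of compact stellar objects with multiple neck optical geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A causal perfect fluid star whose optical geometry has $n$ necks is shown to have at least $n-1$ unstable radial modes, provided that the perturbed matter follows the equilibrium equation of state. This settles an open problem of Karlovini, Rosquist and Samuelsson. The bound is attained for every $n$. Stable stars with any number of necks do exist if the speed of sound may exceed that of light by an arbitrarily small amount, or if phase conversion at density discontinuities is slow.
\end{abstract}

\section{Introduction}

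Light can be trapped inside a sufficiently compact \emph{static spherically symmetric} (SSS) star. Abramowicz and coworkers \cite{abramowicz} described this effect by means of the optical geometry, in which an unstable circular null orbit appears as a neck and a stable one as a bulge. Each bulge is a well of the centrifugal potential for the axial gravitational waves studied by Chandrasekhar and Ferrari \cite{cf}. Rosquist \cite{rosquist} pointed out that a neck may also lie inside the matter.

Karlovini, Rosquist and Samuelsson \cite{krs1} exhibited pronounced double necks in stars made of two zones of uniform density. They considered those models likely to be unstable, and reported others, with weaker necks, that were probably stable. They went on to prove that the stiff equation of state $\rho=p+\rho_{\rm s}$ gives arbitrarily many necks as the central density grows \cite{krs2}. In \cite{krs3} they stated, without proof, that this equation of state has stable models with one neck but none with more. They left it as an open problem whether any multiple neck model can be both stable and causal. Later work has shown that nondegenerate light rings come in pairs \cite{cbh,hod}, and that stars of large central redshift are radially unstable for certain classes of equations of state \cite{hlr,hm}. Those results do not bound the number of necks of a stable star with an arbitrary causal equation of state.

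Here we solve the problem by proving that every causal star satisfies
\begin{equation}\label{main}
 n\le 1+n_{\rm u}+n_{\rm s}.
\end{equation}
In this inequality $n$ is the number of necks and $n_{\rm u}$ is the number of unstable radial modes. The integer $n_{\rm s}$ counts the interfaces at which phase conversion is slow compared with the oscillations \cite{pfl}. It vanishes when the density is continuous inside the star, and also when the equilibrium equation of state holds across all interfaces. In both cases the answer to the open problem is negative. We then construct stars that attain equality in (\ref{main}) for all values of $n_{\rm u}$ and $n_{\rm s}$. Finally we construct stable two-zone stars with any number of necks and $dp/d\rho\le1+\epsilon$. The speed of light is therefore the exact threshold for stable multiple necks. All the arguments are analytic.

\section{Optical geometry and radial perturbations}

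We use geometrized units and write the SSS metric as
\[
 ds^2=-e^{2\nu}dt^2+e^{2\lambda}dr^2+r^2d\Omega^2,\qquad N:=e^{-2\lambda}=1-\frac{2m}{r}.
\]
A star has a regular center, finite radius $R$, mass $M$ and a Schwarzschild exterior. Its equation of state $\rho(p)$ is positive and piecewise $C^1$ for $p>0$, with $\sigma:=d\rho/dp>0$ and finitely many upward jumps. The jumps produce interfaces in the star. The surface density $\rho_{\rm s}$ may be zero or positive. The star is \emph{causal} if $\sigma\ge1$, which implies $p\le\rho$.

Throughout, a prime denotes $r\,d/dr$. The basic variables are
\[
 \vp=\nu',\qquad w=4\pi r^2(\rho+p),\qquad u=8\pi r^2p ,
\]
and we abbreviate
\begin{gather*}
 q=1-\vp,\qquad \Lambda=1+2\vp,\qquad Y=1+u,\qquad g=1-2w,\\
 H=w(1+\vp)+u,\qquad F=Nq,\qquad E=e^{\lambda+\nu}.
\end{gather*}
The Tolman--Oppenheimer--Volkoff equations give $\vp>0$, $N\Lambda=Y$, $E'=Ew/N$ and
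\begin{equation}\label{tov}
 \vp'=\frac{\Lambda(H-\vp Y)}{Y},\qquad u'=2u-2w\vp,\qquad
 w'=2wq-(\sigma-1)w\vp .
\end{equation}
On crossing an interface outwards, $w$ jumps down while $\vp$ and $u$ are continuous. The function $F=1-3m/r-4\pi r^2p$, familiar from the study of light rings \cite{hod}, satisfies
\begin{equation}\label{Feq}
 (rEF)'=rEg .
\end{equation}

The equatorial slice of the optical geometry has the metric $dr_*^2+\tilde r^2d\phi^2$, where $dr_*=e^{\lambda-\nu}dr$ and $\tilde r=re^{-\nu}$. Since $\tilde r'=q\tilde r$, the circular null orbits lie at $\vp=1$. A \emph{neck} is a place where $q$ changes sign from negative to positive as $r$ increases. If $R<3M$ there is an exterior neck at $r=3M$, which is included in the count.

Consider now a radial displacement $\xi$, and assume that the perturbed fluid obeys the same equation of state as the background in each layer. We describe the Eulerian perturbations by
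\[
 \mu=\delta m=-w\xi,\qquad a=\frac{\mu}{r},\qquad b=\frac{\delta p}{\rho+p}.
\]
Chandrasekhar's pulsation equation \cite{chandra} is then equivalent to the linearized mass and Euler equations
\begin{equation}\label{pert}
 a'+a=\sigma wb,\qquad
 b'+\frac{wb+\Lambda a}{N}=-re^{2\lambda-2\nu}\,\partial_t^2\xi .
\end{equation}
The Lagrangian pressure perturbation is proportional to $T:=\vp a+wb$. It is continuous at interfaces, and it vanishes at the surface for a normal mode. The second junction condition depends on the rate of conversion \cite{ksz,pfl}. At a \emph{rapid} interface the transition stays at its equilibrium pressure, and $b$ is continuous. At a \emph{slow} interface no matter changes phase, and $\xi$ is continuous.

Multiplying the second equation in (\ref{pert}) by $E\mu\,dr/r$ and integrating by parts, one finds that the squared frequency of a mode has the sign of
\begin{equation}\label{energy}
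 \En[\mu]=\int_0^R E\left(\frac{\mu'^2}{\sigma w}-\frac{\Lambda\mu^2}{N}\right)\frac{dr}{r^2}
 +\sum\frac{E\vp\,[\mu]^2}{r\,|[w]|}.
\end{equation}
Square brackets denote jumps. The sum runs over the interfaces and, if $\rho_{\rm s}>0$, the surface, with $\mu=0$ outside. The displacement is $O(r)$ at the center and may jump only at rapid interfaces. As usual, the number $n_{\rm u}$ of unstable modes is the largest dimension of a space of displacements on which $\En$ is negative definite. We call the star stable if $\En$ is positive definite.

By the \emph{regular static solution} we mean the time independent solution of (\ref{pert}) with $b=1$ and $\mu=O(r^3)$ at the center, continued outwards with the junction conditions. Denote its mass perturbation by $\mu_0$. Its exterior value is $\mu_{0+}=RT(R)/\vp(R)$. Suppose that $\rho_{\rm s}>0$ and that this solution satisfies
\begin{equation}\label{crit}
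 a>0\ \text{ in every layer},\qquad T(R)>0 .
\end{equation}
Then the star is stable. Indeed, Jacobi's substitution $\mu=f\mu_0$ gives
\[
 \En=\int_0^R\frac{E\mu_0^2f'^2}{\sigma w}\frac{dr}{r^2}
 +\sum\frac{E\vp\,\mu_{0-}\mu_{0+}[f]^2}{r\,|[w]|},
\]
where $\mp$ label the inner and outer limits, $[f]=0$ at slow interfaces, and $f=0$ outside.

It will be useful to write the static equations in a form that contains neither $\sigma$ nor jumps. Put
\begin{equation}\label{XZ}
 L=\frac{\vp-qu}{\Lambda},\qquad X=\frac{b}{\vp},\qquad Z=rE\,(T-Lb).
\end{equation}
Up to a positive factor, $Z$ is the perturbation of $\vp$ at fixed pressure. Both $X$ and $Z$ are continuous at rapid interfaces. Equations (\ref{tov}) and (\ref{pert}) give
\begin{gather*}
 N\vp'=w(1+\vp)-\Lambda L,\qquad L'+L=w(3-\vp)-\frac{2H}{\Lambda Y},\\
 T'=\Bigl(\vp'-\vp-\frac{w\Lambda}{N}\Bigr)a+\Bigl(2-\vp-\frac wN\Bigr)wb ,
\end{gather*}
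and hence
\begin{equation}\label{sys}
 X'=-\frac{\Lambda}{rEN\vp^2}\,Z,\qquad Z'=rEVX,\qquad V:=\frac{2\vp H}{\Lambda Y}.
\end{equation}

\section{A bound on the number of necks}

\begin{theorem}\label{thm1}
Every causal star satisfies $n\le1+n_{\rm u}+n_{\rm s}$. In particular, a stable causal star without slow interfaces has at most one neck.
\end{theorem}

The proof is a Sturm comparison \cite{hartman}. We first relate the zeros of $Z$ to unstable modes, and then show that $Z$ must vanish between any two necks.

\begin{lemma}\label{lem1}
Let all interfaces be rapid. If $Z$ has $k$ zeros in $(0,R)$ for the regular static solution, then $n_{\rm u}\ge k$.
\end{lemma}

\begin{proof}
Introduce a variable $s$ by $ds=\sigma w\,dr/E$. At each density discontinuity, including the surface, insert an $s$-interval of length $r|[w]|/(E\vp)$ and interpolate $\mu$ linearly across it. The star becomes an interval $(0,S)$, and
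\[
 \En=\int_0^S\left(\mu_s^2-W\mu^2\right)ds .
\]
Here $W=E^2\Lambda/(\sigma wNr^2)$ in the layers and $W=0$ on the inserted intervals. The static equations and the junction conditions combine into $\mu_s=Eb$ and $\mu_{ss}+W\mu=0$. By the classical theorem on conjugate points, $\En$ is negative definite on a $k$-dimensional space if $\mu_0$ has $k$ zeros in the open interval $(0,S)$. It remains to find these zeros.

At the center $Z\to0$, so (\ref{sys}) shows that $X$ and $Z$ are both positive for small $r$. It also shows that their zeros alternate,
\[
 x_1<z_1<x_2<\dots<x_k<z_k<R ,
\]
where $X(x_i)=0$ and $Z(z_i)=0$. At $x_i$ we have $Z=E\vp\mu_0$, so $\mu_0$ has the sign $(-1)^{i-1}$ there. This gives $k-1$ zeros of $\mu_0$.

Just beyond $z_k$, both $X$ and $Z$ have the sign $(-1)^k$. If $X$ has a further zero in $(z_k,R)$, then $\mu_0$ has the sign $(-1)^k$ at the first such zero. Otherwise we use (\ref{XZ}) just outside the surface, where it reads $\mu_{0+}=Z/(E\vp)+Rb/\Lambda$. This again has the sign $(-1)^k$. In both cases there is a $k$th zero in $(0,S)$.
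\end{proof}

\begin{lemma}\label{lem2}
In a causal star, suppose that $q>0$ on $(r_1,r_2)$ and that $q=0$ at both endpoints. Then for every solution of (\ref{sys}), $Z$ has a zero in $(r_1,r_2)$.
\end{lemma}

\begin{proof}
Since $q$ increases in the exterior, $r_2\le R$. Equation (\ref{Feq}) gives $g(r_1+)\ge0$ and $g(r_2-)\le0$, so $V$ is bounded away from zero on the interval. Set $j=q/\Lambda\in(0,1)$, and let $I$ satisfy $I'=j^2/F=j/Y$. We compare $(X,Z)$ with
\begin{equation}\label{test}
 \bar X=e^I\,\frac{g+j^2}{V},\qquad \bar Z=e^I\,rEF .
\end{equation}
By (\ref{Feq}), $\bar Z'=rEV\bar X$. We claim that $\bar X$ jumps upwards at interfaces, and that elsewhere
\begin{equation}\label{claim}
 \bar X'+\frac{\Lambda}{rEN\vp^2}\,\bar Z>0 .
\end{equation}
Granting this, suppose that $Z>0$ on $(r_1,r_2)$. The derivative of $Z\bar X-\bar ZX$ is $Z$ times the left side of (\ref{claim}), so this Wronskian is strictly increasing. But $\bar Z$ and $j$ vanish at the endpoints, so the Wronskian is nonnegative at $r_1$ and nonpositive at $r_2$. This is a contradiction. The case $Z<0$ follows by changing signs.

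To prove the claim, note that at fixed $\vp$ and $u$,
\[
 \frac{\partial}{\partial w}\,\frac{g+j^2}{H}=-\frac{2u+(1+\vp)(1+j^2)}{H^2}<0 .
\]
Thus a downward jump of $w$ raises $\bar X$, and the term $-(\sigma-1)w\vp$ in (\ref{tov}) contributes nonnegatively to $\bar X'$. It is therefore enough to prove (\ref{claim}) with derivatives evaluated for $\sigma=1$. Its left side is then $e^I\Theta/(VY)$, where
\[
 \Theta=\frac{2qH}{\vp}+Y(g+j^2)'+(g+j^2)\Bigl(j-\frac{YV'}{V}\Bigr).
\]

We shall write $\Theta$ as a quadratic form in $g$ and $D:=qw>0$. Define
\[
 \theta=1+\frac uw,\quad \kappa=\frac{\theta}{\vp},\quad
 \beta=\frac{(5+4\vp)\kappa}{1+\kappa},\quad \Gamma=g-\kappa D,\quad c=\frac2\Lambda .
\]
Since $0\le p\le\rho$, we have $1\le\theta\le2$. The definitions give
\[
 H=w\vp(1+\kappa),\quad \vp Y-H=\vp\Gamma,\quad Y-H=g+D,\quad qY=g+D-\vp\Gamma .
\]
Using these relations, (\ref{tov}), and
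\[
 \frac{V'}{V}=\frac{\vp'}{\vp\Lambda}+\frac{H'}{H}-\frac{u'}{Y},\qquad
 H'=2D(1+\vp)+w\vp'+u',
\]
one obtains
\begin{gather*}
 Yj'=(1-j)\Gamma,\qquad -\frac{YV'}{V}=\Bigl(\frac\beta\kappa-1\Bigr)\Gamma-2\kappa D,\\
 \frac{2qH}{\vp}+Yg'=2(\kappa-1)gD+4\kappa D^2 .
\end{gather*}
Consequently
\[
 \Theta=2(\kappa-1)gD+4\kappa D^2+2j(1-j)\Gamma
 +(g+j^2)\Bigl[j+\Bigl(\frac\beta\kappa-1\Bigr)\Gamma-2\kappa D\Bigr].
\]
Because $g+2w=1$, we have $j=jg+cD$. We make this replacement for one factor of $j$ in $2j(1-j)$ and in $j^2$, and for the $j$ in the square bracket. With $c=\frac23(1+2j)$ and $\kappa(1-j)=\theta(1+2j)$, the result is $\Theta=Ag^2-BgD+CD^2$, where
\begin{align*}
 \kappa A&=(1+j^2)\beta-\theta(1-j)^2(1+2j),\\
 B&=(1+j^2)\beta-\theta(1-j)(1+2j)-2j+\tfrac83j^2(1-j)-\tfrac23j(1-j)\frac\beta\theta,\\
 \frac C\kappa&=4-\tfrac23(1+2j)(2-j)-\tfrac23j(1-j)\frac{\beta-c}{\theta}.
\end{align*}
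It suffices to show that $B>0$, $B<\kappa A$ and $B<4C/\kappa$. Then $A>0$ and $B^2<4AC$, so $\Theta>0$.

From $\beta=(5+4\vp)\theta/(\theta+\vp)$ we get $\beta\ge9/2$ and $\beta/\theta\le5$. Hence
\[
 B\ge\tfrac92(1+j^2)-\tfrac94-2j-\tfrac56>0 .
\]
Next, since $j(1-j)\le1/4$,
\[
 \kappa A-B=j\Bigl[\theta(1-j)(1+2j)+2-\tfrac83j(1-j)+\tfrac23(1-j)\frac\beta\theta\Bigr]>0 .
\]
For the last inequality we start from
\begin{align*}
 \frac{4C}{\kappa}-B={}&\tfrac{32}3-6j+\tfrac83j^2(1+j)
 -(1+j^2)\beta+\theta(1-j)(1+2j)\\
 &-2j(1-j)\,\frac{\beta-4c/3}{\theta}.
\end{align*}
Since $4\theta-5\le\theta^2-1$,
\[
 \beta-5=\frac{(1-j)(4\theta-5)}{\theta+1+(2\theta-1)j}\le(1-j)(\theta-1).
\]
Together with $1+j^2\le1+2j$ and $c\le2$, this implies
\begin{gather*}
 -(1+j^2)\beta+\theta(1-j)(1+2j)\ge-5(1+j^2)+(1-j)(1+2j),\\
 (\beta-4c/3)/\theta\le5-4c/3 .
\end{gather*}
Substitution gives
\[
 \frac{4C}{\kappa}-B\ge\tfrac19(1-j)(60-59j+8j^2)>0 .
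\]
This proves (\ref{claim}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Between two consecutive necks there is an interval of the kind considered in Lemma \ref{lem2}. Treating all interfaces as rapid, we find that $Z$ has at least $n-1$ zeros in $(0,R)$. By Lemma \ref{lem1}, $\En$ is negative definite on a space of dimension $n-1$. Each slow interface imposes one linear condition on this space, namely $[\xi]=0$. Hence $n_{\rm u}\ge n-1-n_{\rm s}$.
\end{proof}

\section{Some stable multiple neck optical geometries}

We now show that the bound is attained, and that the causality assumption cannot be relaxed. Both constructions start from a stable stiff star with one neck. Such stars are well known from numerical work, which places the maximum mass at $M/R\approx0.354$ \cite{ksf,sl}. We give an analytic proof of what we need.

\begin{lemma}\label{lem3}
For $\rho=p+\rho_{\rm s}$ with $\rho_{\rm s}>0$, there is a star with $R=3M$ which satisfies (\ref{crit}), has $\vp<1$ for $r<R$, and has $w\ge7/10$ at the surface. Arbitrarily close to it there are stars with $R<3M$ which satisfy (\ref{crit}), and in which $\vp$ crosses $1$ exactly once, just below the surface.
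\end{lemma}

\begin{proof}
Let a dot denote $Nr\,d/dr$, and put $v=Nwb/a$ for a static perturbation. For $\sigma=1$ we have $3N=1+u+2F$ and
\begin{gather}
 \dot w=2wF,\qquad \dot u=2wF-2N(w-u),\qquad \dot F=Ng-(N+w)F,\label{stiff}\\
 \dot v=3(N-w)v-v^2-Yw .\label{ric}
\end{gather}
Condition (\ref{crit}) says that $v$ stays finite for the regular solution, and that $v+N\vp>0$ at the surface. We label the equilibria by $\tau=2p_{\rm c}/(\rho_{\rm c}+p_{\rm c})\in(0,1]$, where ``c'' refers to the center and $\tau=1$ is the limiting case $\rho_{\rm s}=0$. Near the center, up to terms of order $w^2$,
\[
 u=\tau w,\qquad F=1-w,\qquad v=3-\tfrac15(16-3\tau)w .
\]

As long as $F>0$ and $u\ge0$, we have
\begin{equation}\label{wlow}
 w>w_0(F):=\frac7{10}-\frac{21F^2}{10(1+2F)} .
\end{equation}
This holds near the center, where $w_0\approx\frac{14}{15}(1-F)$. For $w\ge w_0$ the quantity $2w-1+F$ is positive, and $-\dot F=N(2w-1+F)+wF$. On the curve $w=w_0$, the bound $3N\le1+w+2F$ therefore gives
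\[
 (w-w_0)^{\displaystyle\cdot}\ge
 \frac{7F(1-F)}{250(1+2F)^4}\left(16+16F-57F^2+204F^3+361F^4\right).
\]
The right side is positive because $16F+204F^3>57F^2$. This proves (\ref{wlow}).

It follows that $F$ decreases, at a rate bounded away from zero outside a neighborhood of the center. Hence $F$ or $u$ reaches zero at a finite radius, and each does so transversally. For small $\tau$ the star is nearly Newtonian and $u$ vanishes first. For $\tau=1$ we have $u=w$, so $F$ vanishes first. Both alternatives are open conditions on $\tau$. Let $\tau_*$ be the infimum of the values for which $F$ vanishes first. At $\tau_*$ the two functions vanish together, which means that $R=3M$.

Consider the star $\tau_*$. By (\ref{stiff}) and (\ref{wlow}),
\[
 (u-\tfrac72F)^{\displaystyle\cdot}-2N(u-\tfrac72F)
 =N\bigl(5w-\tfrac72+\tfrac{21}2F\bigr)+\tfrac{11}2wF\ge0 .
\]
Since $u-\frac72F$ vanishes at the surface, $u\le\frac72F$ throughout.

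Now compare $v$ with $v_0=(10F-1)/3$. Near the center $v-v_0\approx(2+9\tau)w/15>0$. The residual $\Delta=3(N-w)v_0-v_0^2-Yw-\dot v_0$ is given by
\[
 9\Delta=20(1-F)\bigl(F+w-\tfrac7{10}\bigr)+u\,(40F+11w-13).
\]
The first term is nonnegative by (\ref{wlow}). If the second is negative, we use $u\le\frac72F$ and $w\ge\frac7{10}-\frac{21}{10}F^2$ to obtain
\[
 9\Delta\ge\tfrac1{20}F\,(29+1560F-777F^2)\ge0 .
\]
Hence $v>v_0$ up to and including the surface, where $v_0=-1/3=-N\vp$. Equation (\ref{ric}) does not allow $v$ to diverge to $+\infty$ with increasing $r$, so (\ref{crit}) holds.

Finally, take $\tau$ close to $\tau_*$ such that $F$ vanishes first. The last assertion of the lemma follows from continuity and transversality.
\end{proof}

The first family of models consists of nested copies of one stiff star, on widely separated scales.

\begin{theorem}\label{thm2}
For all integers $n_{\rm u},n_{\rm s}\ge0$ there is a causal star with $n_{\rm s}$ slow interfaces, exactly $n_{\rm u}$ unstable radial modes, and exactly $1+n_{\rm u}+n_{\rm s}$ necks. In particular, stable causal stars with any number of necks exist if conversion is slow.
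\end{theorem}

\begin{proof}
We construct by induction a star of $n$ layers, with $\rho-p$ a positive constant in each. It will have $R<3M$ and at least $n$ necks, and it will satisfy (\ref{crit}) when all interfaces are slow. For $n=1$ take a star $\mathcal S$ with $R<3M$ from Lemma \ref{lem3}. Scale it so that $\rho_{\rm s}=1$, and call its central pressure $p_0$.

Given such a star with $n$ layers, mass $M$ and radius $R$, choose a small $\epsilon>0$. Replace the equation of state by $\rho=p+\epsilon^2$ below the pressure $p_{\rm t}$ defined by
\[
 2p_{\rm t}+\epsilon^2=\frac{\epsilon^2(2p_0+1)}{1-2M/R}.
\]
The new equation of state is causal. The star is unchanged inside the radius $R_\epsilon$ at which $p=p_{\rm t}$, and $R_\epsilon\to R$ as $\epsilon\to0$.

In the new envelope $(2p+\epsilon^2)e^{2\nu}$ is constant. Fix a small $x_0>0$, put $x=\epsilon r$, and consider $R_\epsilon\le r\le x_0/\epsilon$. In this range $\rho$ and $p$ are $O(\epsilon^2)$. Thus $w=O(x^2)$ and $m=m(R_\epsilon)+O(\epsilon^2r^3)$, and $N\ge N_0$ for a constant $N_0>0$ independent of $\epsilon$. The increment of $\nu$ differs from its Schwarzschild value by $O(x^2)$. By the choice of $p_{\rm t}$, at fixed $x$ and as $\epsilon\to0$,
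\[
 \epsilon m=O(x^3)+o(1),\qquad p/\epsilon^2=p_0+O(x^2)+o(1).
\]
As functions of $x$, these two quantities satisfy the equilibrium equations for $\rho=p+1$. Any limit of them is regular at $x=0$ with central pressure $p_0$, and so coincides with $\mathcal S$. By continuous dependence on initial data, the rescaled envelope converges to $\mathcal S$ away from $x=0$, up to and including the surface. In particular $\vp>1$ at $R_\epsilon$, $\vp<1$ at $x=x_0$, and $\vp>1$ at the new surface. The number of necks has therefore increased by at least one.

At a slow interface, $w(v+N\vp)=NT/(a/w)$ is continuous. Its inner value at $R_\epsilon$ tends to a positive limit, by (\ref{crit}). On the outer side $w=O(\epsilon^2)$, so $v$ starts from a large positive value. For small $x_0$, the right side of (\ref{ric}) is positive at $v=N_0$ throughout the range above. Hence $v\ge N_0$ there. Also $\dot v\le v(3-v)$, so $v\le4$ at each fixed $x\le x_0$ once $\epsilon$ is small.

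Any limit of $v$ is thus a solution of (\ref{ric}) on $\mathcal S$ that stays away from zero as $x\to0$. Only the regular solution does so. Every other static solution has $\mu$ tending to a nonzero constant and $b=O(1/x)$, so that $v\to0$. Therefore $v$ converges to the regular solution on $\mathcal S$, up to the surface, and the new star satisfies (\ref{crit}). This completes the induction.

With all $n-1$ interfaces slow the star is stable, and Theorem \ref{thm1} shows that it has exactly $n$ necks. Declaring $k$ of the interfaces rapid enlarges the space of displacements by $k$ dimensions, so $n_{\rm u}\le k$. Theorem \ref{thm1} gives $n_{\rm u}\ge k$.
\end{proof}

The second family uses the stiff solution $\vp=1$, $w=1/2$ of (\ref{tov}). This is the Tolman type V solution whose optical geometry was shown in \cite{krs3} to be a cylinder. We attach a short piece of it to a stable core and make it slightly corrugated.

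\begin{theorem}\label{thm3}
For every $n\ge1$ and $\epsilon>0$ there is a two-zone star with exactly $n$ necks, with $p\le\rho$, and with $0<dp/d\rho\le1+\epsilon$ in both zones, which is stable whether its interface is rapid or slow.
\end{theorem}

\begin{proof}
Take a star from Lemma \ref{lem3} with $\tau$ close to $\tau_*$ and $R<3M$. Keep it as the core out to the radius $r_1$ at which $\vp=1$. The value $u_1=u(r_1)>0$ is small. If the core is continued with the cylinder solution, then $u'=2u-1$, and the pressure vanishes at $R_0=r_1(1-2u_1)^{-1/2}$.

Choose a smooth function $\chi(r)$ with $\chi(r_1)=0$, $\chi'(r_1)>0$ and $\chi(R_0)>0$, which has exactly $2n-2$ zeros in $(r_1,R_0)$, all of them simple. For small $\eta>0$, prescribe $\vp=1+\eta\chi$ in the outer zone. The first two equations of (\ref{tov}) become
\[
 w=\frac{\vp-qu+Y\vp'/\Lambda}{1+\vp},\qquad u'=2u-2w\vp,\qquad u(r_1)=u_1 ,
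\]
and they determine $u$ and $w$. As $\eta\to0$ this solution converges, with all derivatives, to the cylinder solution. So $u$ reaches zero at a radius $R$ close to $R_0$. The pressure is strictly decreasing, which defines an equation of state $\rho(p)$ in the outer zone. The third equation of (\ref{tov}) shows that $\sigma\to1$ uniformly.

At $r_1$ the value of $w$ drops from nearly $w_*\ge7/10$, the surface value of the star $\tau_*$, to nearly $1/2$. This is an admissible phase transition, and $u<w$ holds on both sides. The outer zone contains $n-1$ necks. Since $\vp(R)>1$, there is one more in the exterior.

It remains to verify (\ref{crit}) for a rapid interface, which implies stability for a slow one as well. It holds in the core by Lemma \ref{lem3}. In the outer zone the coefficients of (\ref{sys}) are uniformly bounded, and the thickness of the zone tends to zero as $\tau\to\tau_*$. Throughout that zone, $b$ and $T$ are therefore close to the surface values $b_*$ and $T_*$ of the star $\tau_*$. By Lemma \ref{lem3}, both $T_*$ and $T_*-w_*b_*$ are positive. Hence $T_*-wb_*$ has a positive lower bound for $0\le w\le w_*$. It follows that $\vp a=T-wb>0$ in the outer zone and that $T(R)>0$, if $\tau$ is chosen close enough to $\tau_*$ and $\eta$ is then chosen small enough.
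\end{proof}

The necks in Theorem \ref{thm3} are shallow, and we make no claim that they trap gravitational wave modes of low angular momentum. The pronounced uniform density examples of \cite{krs1} are not causal, so their stability is not decided by Theorem \ref{thm1}. Stability has meant linear stability under radial perturbations throughout. Nonradial and nonlinear effects associated with stable light rings \cite{cbh} are a separate question.

\begin{thebibliography}{99}
\bibitem{abramowicz} M. A. Abramowicz et al., Class. Quantum Grav. \textbf{14} (1997) L189.
\bibitem{cf} S. Chandrasekhar and V. Ferrari, Proc. Roy. Soc. Lond. A \textbf{434} (1991) 449.
\bibitem{rosquist} K. Rosquist, Phys. Rev. D \textbf{59} (1999) 044022.
\bibitem{krs1} M. Karlovini, K. Rosquist and L. Samuelsson, \emph{Compact stellar objects with multiple neck optical geometries}, gr-qc/0002045.
\bibitem{krs2} M. Karlovini, K. Rosquist and L. Samuelsson, \emph{Constructing stellar objects with multiple necks}, gr-qc/0009079.
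\bibitem{krs3} M. Karlovini, K. Rosquist and L. Samuelsson, \emph{Ultracompact stars with multiple necks}, gr-qc/0009073.
\bibitem{cbh} P. V. P. Cunha, E. Berti and C. A. R. Herdeiro, \emph{Light ring stability in ultra-compact objects}, arXiv:1708.04211.
\bibitem{hod} S. Hod, \emph{On the number of light rings in curved spacetimes of ultra-compact objects}, arXiv:1710.00836.
\bibitem{hlr} M. Had\v zi\'c, Z. Lin and G. Rein, \emph{Stability and instability of self-gravitating relativistic matter distributions}, arXiv:1810.00809.
\bibitem{hm} Z. Hao and S. Miao, \emph{On stability analysis for steady states of the free boundary hard phase model in general relativity}, arXiv:2311.00955.
\bibitem{pfl} J. P. Pereira, C. V. Flores and G. Lugones, \emph{Phase transition effects on the dynamical stability of hybrid neutron stars}, arXiv:1706.09371.
\bibitem{chandra} S. Chandrasekhar, Astrophys. J. \textbf{140} (1964) 417.
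\bibitem{ksz} M. Karlovini, L. Samuelsson and M. Zarroug, \emph{Elastic stars in general relativity: II. Radial perturbations}, gr-qc/0309056.
\bibitem{hartman} P. Hartman, \emph{Ordinary Differential Equations}, Wiley, New York 1964, Chapter XI.
\bibitem{ksf} S. Koranda, N. Stergioulas and J. L. Friedman, Astrophys. J. \textbf{488} (1997) 799.
\bibitem{sl} B. Sun and J. M. Lattimer, \emph{Causal limits on neutron star observables}, arXiv:2612.43228.
\end{thebibliography}

\end{document}
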